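\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\Fq}{\mathbb{F}_Q}
\newcommand{\pI}{p^{\mathrm{I}}}
\newcommand{\pII}{p^{\mathrm{II}}}
\newcommand{\Ts}{T_2^\star}

\begin{document}

\title{Diversity Embedded Streaming Erasure Codes (DE-SCo):\\
A Wrap-Around Construction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code of rate $T/(T+B)$ can repair a burst of $B$ erasures with
delay $T$. Badr, Khisti and Martinian showed that such a code can be designed
to also repair a longer burst of $\al B$ erasures with delay
$\lceil \al T\rceil+B$, and that no smaller delay is possible. We give a short,
self-contained proof of this theorem. Our code is defined by two divisions with
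remainder and uses additions only. Each erased sub-symbol is read from a single
parity check by subtracting known terms. The proof needs no block code and no
interleaving, and it treats integer and non-integer $\al$ together.
\end{abstract}

\begin{IEEEkeywords}
Streaming Codes, Burst Erasures, Multicast, Decoding Delay, Peeling Decoder
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{E}{rasure} correction for a live stream works under a deadline:
each source symbol is useful only if it is recovered within a fixed time of
being sent. For bursts of length $B$ and a delay $T\ge B$, the best rate is
$T/(T+B)$. It is attained by the streaming erasure codes (SCo) developed
in~\cite{MS,Thesis,MT}.

Khisti and Singh~\cite{KS} studied a second receiver that listens to the same
transmission and suffers longer bursts. Badr, Khisti and Martinian~\cite{BKM}
found the least delay this receiver can have when the first receiver gives up
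nothing. Their diversity embedded streaming erasure code (DE-SCo) adds two
parity streams. Each comes from diagonal interleaving of a low-delay block
code, which is in turn built from a block code that corrects end-around bursts.
The second receiver decodes in six steps, one of which is a two-part induction
over diagonals. A non-integer ratio of burst lengths calls for a modified
construction and a source expansion, and the decoder for that case is sketched.
The later multicast capacity results of~\cite{BLK} use this construction as a
building block. We know of no shorter proof of the theorem.

We replace the block codes by a direct assignment of erased sub-symbols to
parity checks. The sub-symbols are written in a list, and the list is cut into
equal pieces, one for each parity row. This is McNaughton's wrap-around rule
from scheduling~\cite{McN}. The main observation is that if the second list
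follows the order in which the first code completes the sub-streams, then the
decoding equations are triangular. One pass through the parity checks solves
them.

Several ideas are taken from earlier work. The split into urgent and non-urgent
sub-symbols comes from the single user codes~\cite{Thesis,MT}. From~\cite{BKM}
we keep the overall plan: add a second parity stream whose delays exceed $T+B$,
let the first stream handle the last $B$ erasures and the second the others,
and alternate between the two when decoding. Our converse is the periodic
erasure argument of~\cite{KS,BKM}, for which~\cite{BLK} gives an entropy proof.
We only shorten it to a single choice of period.

In related work, Hollmann and Tolhuizen~\cite{HT} construct the required
end-around block codes over every field, so the existence of a binary DE-SCo is
not new. Binary streaming codes made of sparse sums of delayed sub-streams also
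appear in~\cite{MS} and, for relay networks, in~\cite{WMLZ}. Our proofs use
none of these results.

\section{System Model}

We use the model of~\cite{BKM}. The source symbols $s[t]\in\Fq^T$, $t\ge0$, are
i.i.d., and the encoder sends $x[t]=f_t(s[0],\dots,s[t])$. The channel of user
$i\in\{1,2\}$ erases $B_i$ consecutive symbols, starting at an arbitrary time,
and delivers all others. The code \emph{serves user $i$ with delay $T_i$} if,
wherever the burst lies, this user recovers each $s[t]$ with zero error from
its channel outputs up to time $t+T_i$.

The rate is $R=H(s)/H(x)$, where $H(x)=\sup_t H(x[t])$. The converse holds for
every source distribution. In the construction the source is uniform, so that
the rate is a ratio of sub-symbol counts, as it is in~\cite{BKM}. Throughout,
\[
(B_1,T_1)=(B,T),\qquad 1\le B\le T,\qquad B_2=\al B>B .
\]
Here $B_2$ is an integer but $\al$ need not be. (No positive rate is possible
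when $T<B$.)

\begin{definition}[\cite{BKM}]
A DE-SCo with delay $T_2$ is a code of rate $T/(T+B)$ that serves user 1 with
delay $T$ and user 2 with delay $T_2$.
\end{definition}

\section{A Single User Streaming Code (SCo)}
\label{sec:sco}

Our codes are time invariant and systematic. They append $B$ parity
sub-symbols to $s[t]$, each a sum of earlier source sub-symbols. Sub-symbols
that precede the start of the stream are taken to be zero.

When decoding, we shift time so that \emph{the burst ends at time $0$}. A
sub-symbol at time $-a$ has \emph{age} $a$. It is \emph{young} if $0\le a<B$
and \emph{old} if $B\le a<B_2$. Thus user 1 loses the young sub-symbols, and
user 2 loses both the young and the old. The position of the $l$th parity
sub-symbol at time $t\ge1$ is called \emph{cell} $(l,t)$, in \emph{row}
$l\in\{0,\dots,B-1\}$. The decoder subtracts all unerased terms from each cell,
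so only the erased terms matter.

\subsection{Construction}

Let $L=T-B$. Split the source into $B$ urgent sub-streams $u_0,\dots,u_{B-1}$
and $L$ non-urgent sub-streams $v_0,\dots,v_{L-1}$, and put
\begin{equation}
\label{eq:pI}
\pI_l[t]=u_l[t-T]+\sum_{j:\;0<d_{jl}<T} v_j[t-d_{jl}],
\qquad d_{jl}=(l+1)L-jB .
\end{equation}

These delays come from the wrap-around rule. List the young non-urgent
sub-symbols so that $v_j[-a]$ is item $jB+a$. Cut the list into $B$ pieces of
length $L$, and write piece $l$ in the cells $(l,L),\dots,(l,1)$. Formally, for
$1\le t\le T$ the \emph{label} of cell $(l,t)$ is
\begin{equation}
\label{eq:label1}
\begin{cases}
v_j[-a],\ \text{ where } jB+a=(l+1)L-t \text{ and } 0\le a<B, & t\le L,\\
u_l[t-T], & t>L.
\end{cases}
\end{equation}
Each young sub-symbol labels exactly one of these cells. The label is a term of
$\pI_l[t]$, because in the first case $d_{jl}=t+a$ lies strictly between $0$
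and $T$.

\subsection{Decoding}
\label{sec:scodec}

Suppose the burst has length $B$, and let $1\le t\le L$. In $\pI_l[t]$ the
urgent term has age $T-t\ge B$. The term from $v_j$ has age $(l+1)L-t-jB$,
which lies in $[0,B)$ for just one $j$. So the label is the only erased term,
and all the $v_j$ are recovered by time $L$. This precedes the earliest
deadline, $T-B+1$. After that, $\pI_l[T-a]$ gives $u_l[-a]$ exactly at its
deadline.

\section{SCo Properties}

\emph{Scan} the cells with $1\le t\le T$ one row at a time, for $l=0,1,\dots$,
going through each row from $t=T$ down to $t=1$. The words ``earlier cell''
always refer to this order. The scan meets the young sub-symbols of each
sub-stream in order of increasing age. A sub-stream is \emph{completed} at the
cell labelled by its sub-symbol of age $B-1$.

Rename the $T$ sub-streams $s_0,\dots,s_{T-1}$ \emph{in the order in which they
are completed}. This order depends only on $B$ and $T$.

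\begin{proposition}
\label{prop:scan}
Let $1\le t\le T$.
\begin{enumerate}
\item[(i)] Rows $0,\dots,l-1$ complete at least $l\lceil L/B\rceil$
sub-streams.
\item[(ii)] Every term of $\pI_l[t]$ of age $a\ge0$ is the label of $(l,t)$, is
the label of an earlier cell, or belongs to a sub-stream completed at an
earlier cell.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) These rows complete $l$ urgent and $\lfloor lL/B\rfloor$ non-urgent
sub-streams, and
$l+\lfloor lL/B\rfloor\ge l(1+\lfloor L/B\rfloor)\ge l\lceil L/B\rceil$.

(ii) The urgent term is the label if $t>L$. If $t\le L$, then $u_l$ was
completed at the earlier cell $(l,L+1)$.

A non-urgent term $v_j[-a]$ has $jB+a=(l+1)L-t$ and $t+a=d_{jl}<T$. Suppose
$a<B$. If $t\le L$, the term is the label. If $t>L$, then $jB+a<lL$, so it is a
label in an earlier row. Suppose instead $a\ge B$, and let $t'=t+a-B+1$. Then
$t<t'\le L$ and $jB+B-1=(l+1)L-t'$, so $v_j$ was completed at the earlier cell
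$(l,t')$.
\end{proof}

\section{Construction of DE-SCo}

The following is Theorem 1 of~\cite{BKM}, together with its extension there to
non-integer $\al$. For integer $\al$ the delay is $\al T+B$.

\begin{thm}
\label{thm:main}
Let $1\le B\le T$ and $B_2=\al B>B$ be integers. The least delay $T_2$ for
which a DE-SCo exists is
\[
\Ts=\lceil \al T\rceil+B .
\]
Over every field $\Fq$ it is attained by the explicit code~\eqref{eq:code}.
\end{thm}

\subsection{Converse}

Take any code that serves both users, with $T_2<\al T+B$. It may be nonlinear,
time varying or non-systematic. Put $G=\max\{T,\,T_2-B\}$, so that $G<\al T$,
and let $P=B_2+G$. Call time $t$ \emph{open} if $(t\bmod P)\ge B_2$.

We claim that the channel symbols at the open times before $nP$ determine
$x[0],\dots,x[nP-1]$. Otherwise two possible source sequences have codewords
that agree at these open times and first differ at some $t<nP$. Let $t+b$ be
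the next open time, so $1\le b\le B_2$. The codewords agree before time $t$ and
at times $t+b,\dots,t+b+G-1$. Start a burst at time $t$.
\begin{itemize}
\item If $b\le B$, user 1 sees the same outputs for both codewords up to time
$t+b+G-1\ge t+T$.
\item If $b>B$, user 2 sees the same outputs for both codewords up to time
$t+b+G-1\ge t+T_2$.
\end{itemize}
Either way the two sources agree in $s[0],\dots,s[t]$. They therefore give the
same $x[t]$, a contradiction.

By the decoder of user 1, these $nG$ open symbols also determine
$s[0],\dots,s[nP-T-1]$. Hence $(nP-T)H(s)\le nG\,H(x)$. Letting $n\to\infty$,
\[
R\le\frac{G}{G+B_2}<\frac{\al T}{\al T+\al B}=\frac{T}{T+B}.
\]
So every DE-SCo has $T_2\ge\al T+B$, and $T_2\ge\Ts$ since $T_2$ is an integer.

\subsection{Code Construction}

Let $E=B_2-B$ be the number of old sub-symbols in a sub-stream, and let
$M=\lceil EL/B\rceil$. Since $T+EL/B+B_2=\al T+B$, we have
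\[
\Ts=T+M+B_2 .
\]
The second parity stream is
\begin{equation}
\label{eq:pII}
\pII_l[t]=s_{L+l}[t-\Ts]
+\sum_{k<L:\;T+B<e_{kl}<\Ts} s_k[t-e_{kl}],
\qquad e_{kl}=T+B_2+kE-lM,
\end{equation}
and the encoder sends
\begin{equation}
\label{eq:code}
x[t]=\bigl(s[t],q_0[t],\dots,q_{B-1}[t]\bigr),
\qquad q_l[t]=\pI_l[t]+\pII_l[t].
\end{equation}
The sub-symbol $u_l[t-T]$ occurs in $q_l[t]$ and nowhere else in $x[t]$. So
after the first $T$ time steps $x[t]$ is uniform on $\Fq^{T+B}$, and the rate
is $T/(T+B)$.

The delays in~\eqref{eq:pII} come from a second use of the wrap-around rule.
List the old sub-symbols of $s_0,\dots,s_{L-1}$, oldest first within each
sub-stream, and cut the list into pieces of length $M$. That is, for $k<L$ the
old sub-symbol $s_k[-a]$ labels the cell $(l,t)$ given by
\begin{equation}
\label{eq:label2}
kE+(B_2-1-a)=lM+(t-T-1),\qquad T<t\le T+M .
\end{equation}
There are enough rows because $LE\le BM$. The label is a term of $\pII_l[t]$,
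since~\eqref{eq:label2} says that $e_{kl}=t+a$, which lies strictly between
$T+B$ and $\Ts$.

\subsection{Example}

Take $(B,T)=(2,5)$ and $B_2=4$, as in~\cite{BKM}. Then $L=M=3$, $E=2$ and
$\Ts=12$. The order of completion is
$(s_0,\dots,s_4)=(u_0,v_0,u_1,v_1,v_2)$, and
\begin{align*}
q_0[t]&=s_0[t-5]+s_1[t-3]+s_3[t-1]\;+\;s_0[t-9]+s_1[t-11]+s_3[t-12],\\
q_1[t]&=s_2[t-5]+s_3[t-4]+s_4[t-2]\;+\;s_1[t-8]+s_2[t-10]+s_4[t-12].
\end{align*}
Table~\ref{tab:ex} shows what user 2 sees. Taken in the numbered order, each
cell has one unknown term. This gives $s_0,s_1,s_2$ by time $8$. The checks at
times $9,\dots,12$ then give $s_3$ and $s_4$ with delay $12$.

\begin{table}[ht]
\centering
\caption{Erased terms for a burst at times $-3,\dots,0$. Here $s_k^a=s_k[-a]$,
and labels are underlined.}
\label{tab:ex}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|c|l|c|}
\hline
$t$ & $q_0[t]$ & order & $q_1[t]$ & order\\
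\hline
1 & $\underline{s_3^0}+s_1^2$ & 9 & $\underline{s_4^1}+s_3^3$ & \\
2 & $\underline{s_1^1}+s_0^3$ & 6 & $\underline{s_4^0}+s_2^3+s_3^2$ & \\
3 & $\underline{s_1^0}+s_0^2$ & 5 & $\underline{s_3^1}+s_2^2$ & \\
4 & $\underline{s_0^1}$ & 2 & $\underline{s_2^1}+s_3^0$ & 11\\
5 & $\underline{s_0^0}$ & 1 & $\underline{s_2^0}+s_1^3$ & 10\\
\hline
6 & $\underline{s_0^3}$ & 3 & $\underline{s_1^2}$ & 8\\
7 & $\underline{s_0^2}$ & 4 & $\underline{s_2^3}+s_1^1$ & 12\\
8 & $\underline{s_1^3}+s_0^1$ & 7 & $\underline{s_2^2}+s_1^0$ & 13\\
\hline
\end{tabular}
\end{table}

\subsection{Decoding at User 1}

Every delay in~\eqref{eq:pII} exceeds $T+B$. For $t\le T$, therefore,
$\pII_l[t]$ contains no young sub-symbol. User 1 subtracts it from $q_l[t]$ and
decodes as in Section~\ref{sec:scodec}.

\subsection{Decoding at User 2}

The erased sub-symbols now have ages $0,\dots,B_2-1$. We first identify the
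erased terms in each kind of cell.

\begin{proposition}
\label{prop:cells}
Consider an erased term of $q_l[t]$ other than the label of $(l,t)$.
\begin{enumerate}
\item[(i)] If $1\le t\le T$, the term is the label of an earlier cell or
belongs to a sub-stream completed at an earlier cell.
\item[(ii)] If $T<t\le T+M$ and the label belongs to $s_k$, the term belongs to
one of $s_0,\dots,s_{k-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $s_{L+l}[t-\Ts]$ has age at least $B_2$ and is not erased.

(i) Proposition~\ref{prop:scan}(ii) covers the terms of $\pI_l[t]$. If a term
$s_k[t-e_{kl}]$ of $\pII_l[t]$ is erased, then $e_{kl}<t+B_2\le T+B_2$. This
means $kE<lM$. Since $M\le E\lceil L/B\rceil$, we get $k<l\lceil L/B\rceil$. By
Proposition~\ref{prop:scan}(i), $s_k$ was completed in an earlier row.

(ii) The delays in $\pI_l$ are at most $T$, so $\pI_l[t]$ has no erased term.
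The label is the term of $\pII_l[t]$ from $s_k$, and its age is at least $B$.
For $k<k'<L$, a term from $s_{k'}$ is older by $(k'-k)E\ge E$. Its age is at
least $B_2$, so it is not erased.
\end{proof}

The decoder has two steps.

\begin{itemize}
\item[\textbf{(1)}] \textbf{Recover $s_0,\dots,s_{L-1}$:}
At time $T+M$, run the scan, maintaining the invariant that all earlier labels
are known and every completed sub-stream is known in full. By
Proposition~\ref{prop:cells}(i), the current cell has no unknown term but its
label, so the label is recovered. Suppose this completes $s_k$. All the young
sub-symbols of $s_k$ are then known, and $s_0,\dots,s_{k-1}$ are known in full.
By Proposition~\ref{prop:cells}(ii), the cells~\eqref{eq:label2} give the old
sub-symbols of $s_k$, which restores the invariant. Stop once $s_{L-1}$ is
known. (If $L=0$, this step is empty.) The time $T+M=\Ts-B_2$ precedes the
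earliest deadline.

\item[\textbf{(2)}] \textbf{Recover $s_L,\dots,s_{T-1}$:}
For $0\le a<B_2$, let $t=\Ts-a$. Since $t>T$, the sum $\pI_l[t]$ has no erased
term. By step (1), the only unknown term of $\pII_l[t]$ is $s_{L+l}[-a]$. It is
recovered at time $t$, exactly at its deadline.
\end{itemize}

This completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

\medskip
\noindent\textbf{Note on Computational Complexity:}
In each of the two lists, a non-urgent term of~\eqref{eq:pI} or a summand
of~\eqref{eq:pII} corresponds to an overlap between one of $L$ sub-streams and
one of $B$ pieces. Two such partitions of a list have fewer than $L+B=T$
overlaps. So the $B$ parity checks at one time have fewer than $2(T+B)$ terms
in all. Each decoder uses each cell at most once, and hence performs
$O(T\,\Ts)$ subtractions per burst.

\section{Conclusion}

We have reproved the optimal delay theorem of~\cite{BKM} for all burst lengths
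$B_2>B$, with a code whose decoding equations are triangular. The construction
never multiplies sub-symbols, so it works over any finite abelian group, and
over $\mathbb{F}_2$ it consists of XORs. For $B=1$ nothing wraps, and the code
is that of~\cite{BKM} built on a single parity check. For larger $B$, the
wrap-around rule and the order of completion take the place of the block codes
and the induction over diagonals.

\end{document}
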